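\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Type ${\rm III}_{1}$ Markov shifts via Bessel's inequality]{A short proof of the type ${\rm III}_{1}$ property for inhomogeneous Markov shifts supported on topological Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that Kosloff's inhomogeneous Markov shifts are non singular, conservative, ergodic and of Krieger type ${\rm III}_{1}$. The type is obtained from one application of Bessel's inequality. We also determine exactly how long the perturbed blocks of the construction must be. The lower bounds originally listed for their lengths do not suffice by themselves.
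\end{abstract}

\maketitle

\section{Introduction}

Through Markov partitions \cite{AW}, a measure on a topological Markov shift (TMS) gives a measure for a hyperbolic toral automorphism. With this in view, Kosloff \cite[Theorem 6]{Kos3} constructed inhomogeneous Markov measures on the golden mean TMS for which the shift is non singular, conservative, ergodic and of type ${\rm III}_{1}$. They extend the Bernoulli examples of \cite{Kre,Ham,Kos1} and underlie the Anosov diffeomorphisms of \cite{Kos4,Kos5}. This paper gives a new proof of his theorem.

The measures are obtained by distorting one row of a stationary transition matrix, by a factor $\lambda_{l}>1$, along the $l$-th of a sparse sequence of blocks. The length $n_{l}$ of the block is to be chosen large enough. We prove that the shift is always non singular, conservative and ergodic, and that it is of type ${\rm III}_{1}$ exactly when
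\begin{equation}
\sum_{l=1}^{\infty}n_{l}(\lambda_{l}-1)^{2}=\infty.\label{eq:div}
\end{equation}
So ``large enough'' has to include \eqref{eq:div}. This is compatible with all the requirements of \cite{Kos3}, but it does not follow from them: some parameters meeting those requirements give a shift of type ${\rm II}_{1}$, see Remark \ref{rem:length}. Our proof covers every choice of parameters for which the conclusion of \cite[Theorem 6]{Kos3} is true.

The original argument verifies the definition of the ratio set directly, by means of a lattice condition on the $\lambda_{l}$, mixing times and marker words. A second method, introduced for Bernoulli shifts in \cite{Kos2} and developed in \cite{DL,VW,BKV}, first shows that the invariant functions of the Maharam extension are compatible with changes of finitely many coordinates. It then finds the essential values of the resulting cocycle. In \cite[Proposition 1.5]{DL}, for instance, this takes the central limit theorem, a stopping time and an approximation lemma. The closest work to ours is that of Avraham-Re'em \cite{AR}, who adapted the second method to Markov measures. He combines a Hopf argument for the Maharam extension, the ergodicity theorem of \cite{Kos6} and a computation of essential values. His ${\rm II}_{1}$--${\rm III}_{1}$ dichotomy holds for a much larger class of measures on the golden mean TMS and, given non singularity and conservativity, it also decides the type of the present examples.

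We keep the first half of that method, in the form it has in \cite{Kos2}, where it rests on a theorem of Parry \cite{Par}. Our contribution is to remove the second half. Exchanging two fixed words at position $j$ translates an invariant function $F(x,t)$ by a small amount $\delta_{j}$ in the variable $t$. As a result, the coefficients of $F$ along a certain bounded orthogonal sequence are asymptotically $\delta_{j}$ times an integral of $\partial_{t}F$. The coefficients are square summable and the $\delta_{j}$ are not, so $\partial_{t}F=0$. The mechanism resembles the Cram\'er--Rao inequality. No essential value is constructed, and neither a central limit theorem nor an ergodic theorem is used. Beyond elementary analysis we need only martingale convergence, Halmos' recurrence theorem and the convergence of the powers of a primitive stochastic matrix.

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:main} begins with two lemmas on Markov measures, then recalls the construction, and then states and proves the theorem. Section \ref{sec:remarks} compares our hypotheses with those of \cite{Kos3} and treats a general mixing TMS.

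\section{Preliminary definitions}\label{sec:prelim}

\subsection{Non singular ergodic theory}

A general reference is \cite{Aar}. An invertible transformation $T$ of a $\sigma$-finite measure space $(X,\BB,\mu)$ is \emph{non singular} if $\mu\circ T\sim\mu$. We then write
\[
c_{n}:=\log\frac{d\mu\circ T^{n}}{d\mu}.
\]
It is \emph{ergodic} if its bounded invariant functions are constant almost everywhere. It is \emph{conservative} if every \emph{wandering} set, that is, every $W$ whose images $T^{n}W$ are pairwise disjoint, is null. Halmos' recurrence theorem \cite[Section 1.1]{Aar} says that for a conservative $T$, almost every point of a measurable set returns to that set infinitely often, both under $T$ and under $T^{-1}$.

The \emph{ratio set} consists of the numbers $r\geq0$ such that, whenever $\mu(B)>0$ and $\epsilon>0$, the set $B\cap T^{-n}B\cap\{|e^{c_{n}}-r|<\epsilon\}$ has positive measure for some $n\in\ZZ$. An ergodic $T$ is of \emph{type} ${\rm III}_{1}$ if its ratio set is $[0,\infty)$. It is of \emph{type} ${\rm II}_{1}$ if it preserves a non atomic probability equivalent to $\mu$, and then its ratio set is $\{1\}$.

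The \emph{Maharam extension} acts on $X\times\RR$ by
\[
\tT^{n}(x,t)=\left(T^{n}x,\ t+c_{n}(x)\right)
\]
and preserves the measure $d\tmu=e^{-t}\,d\mu\,dt$. If $\tT$ is ergodic, then $T$ is of type ${\rm III}_{1}$. Indeed, for every $a\in\RR$ some power $\tT^{n}$ then carries a non null part of $B\times(0,\epsilon)$ into $B\times(a,a+\epsilon)$, so that $B\cap T^{-n}B\cap\{|c_{n}-a|<\epsilon\}$ has positive measure.

\subsection{Topological Markov shifts}

Let $S$ be a finite set and $A$ a $\{0,1\}$ valued matrix on $S$ with a strictly positive power. The associated \emph{mixing TMS} is
\[
\Sigma_{A}:=\left\{x\in S^{\ZZ}:\ A(x_{j},x_{j+1})=1\text{ for all }j\right\},\qquad(Tx)_{j}:=x_{j+1}.
\]
For a word $w=w_{0}\cdots w_{L}$, the \emph{cylinder} $[w]_{j}$ is the set of $x\in\Sigma_{A}$ with $x_{j}\cdots x_{j+L}=w$. We write $\cF_{j}$ for the $\sigma$-algebra generated by the coordinates $x_{k}$, $k\geq j$.

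All stochastic matrices below have the same zero entries as $A$. We compare them in the metric
\[
d(P,P'):=\max_{A(s,s')=1}\left|\log\frac{P(s,s')}{P'(s,s')}\right|.
\]
Fix one such matrix $Q$. It has a strictly positive stationary probability vector $\pi$, and every row of $Q^{k}$ tends to $\pi$ as $k\to\infty$.

\begin{example}\label{ex:golden}
Let $\varphi=(1+\sqrt{5})/2$ and $S=\{1,2,3\}$. The \emph{golden mean TMS}, with the Markov measure that codes Lebesgue measure for the toral automorphism $(x,y)\mapsto(x+y,x)$, is given by
\[
A=\begin{pmatrix}1&0&1\\1&0&1\\0&1&0\end{pmatrix},\qquad
Q=\begin{pmatrix}\frac{\varphi}{1+\varphi}&0&\frac{1}{1+\varphi}\\[2pt]\frac{\varphi}{1+\varphi}&0&\frac{1}{1+\varphi}\\[2pt]0&1&0\end{pmatrix},\qquad
\pi=\frac{1}{\sqrt{5}}\left(1,\frac{1}{\varphi},\frac{1}{\varphi}\right).
\]
\end{example}

\subsection{Markov chains}

Let $\{P_{j}\}_{j\in\ZZ}$ be stochastic matrices with $P_{j}=Q$ for $j\leq0$. Put $\pi_{j}=\pi$ for $j\leq0$ and $\pi_{j+1}=\pi_{j}P_{j}$ for $j\geq0$. The \emph{half stationary Markov measure} $\mu$ on $\Sigma_{A}$ is defined by
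\[
\mu\left([w]_{j}\right)=\pi_{j}(w_{0})\,P_{j}[w],\qquad\text{where}\quad P_{j}[w]:=\prod_{k=0}^{L-1}P_{j+k}(w_{k},w_{k+1}).
\]
When all the matrices equal $Q$ we write $Q[w]$ for this product and $\nu$ for the resulting $T$-invariant measure.

\section{Type ${\rm III}_{1}$ Markov shifts on the golden mean TMS}\label{sec:main}

\subsection{Criteria for non singularity and for asymptotic independence}

Let $\mu$ be a half stationary Markov measure. For $n\geq0$ set
\[
D_{n}:=\sum_{j\geq0}d(P_{j-n},P_{j}).
\]

\begin{lem}\label{lem:RN}
If every $D_{n}$ is finite, then $T$ is non singular and for $n\geq0$,
\begin{equation}
c_{n}(x)=\sum_{k\geq0}\log\frac{P_{k-n}(x_{k},x_{k+1})}{P_{k}(x_{k},x_{k+1})}.\label{eq:RN}
\end{equation}
In particular $c_{n}$ is $\cF_{0}$-measurable and $|c_{n}|\leq D_{n}$.
\end{lem}

\begin{proof}
For $C=[x_{-r}\cdots x_{r}]_{-r}$, the number $\log\left(\mu(T^{n}C)/\mu(C)\right)$ is the sum of the terms of \eqref{eq:RN} with $k<r$. The series converges uniformly. So the densities of $\mu\circ T^{n}$ with respect to $\mu$ on the coordinates $[-r,r]$ converge uniformly to the exponential of the series, which is therefore the density on the whole $\sigma$-algebra.
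\end{proof}

\begin{lem}\label{lem:mix}
Suppose that $P_{j}\to Q$ as $j\to\infty$. Then $\pi_{j}\to\pi$. If $G\in L^{1}(\mu)$, and the functions $H_{j}$ are $\cF_{j}$-measurable and uniformly bounded, then
\[
\int GH_{j}\,d\mu-\int G\,d\mu\int H_{j}\,d\mu\xrightarrow[j\to\infty]{}0.
\]
\end{lem}

\begin{proof}
Fix $r$ and $k$. For large $j$, each row of $P_{r}\cdots P_{j-1}$ is a convex combination of the rows of $P_{j-k}\cdots P_{j-1}$, and the latter matrix tends to $Q^{k}$. Since $k$ is arbitrary, each row of $P_{r}\cdots P_{j-1}$ tends to $\pi$, and hence so does $\pi_{j}$. By the Markov property, this proves the claim when $G$ is the indicator of a cylinder ending at $r$. Indicators of cylinders span a dense subspace of $L^{1}(\mu)$.
\end{proof}

\subsection{The construction}\label{sub:construction}

We recall the measures of \cite{Kos3}, keeping only two of the conditions imposed there. Let $A$ and $Q$ be as in Example \ref{ex:golden}. For $\lambda>1$, let $Q_{\lambda}$ be the matrix $Q$ with its first row replaced by $\frac{1}{1+\varphi\lambda}(\varphi\lambda,0,1)$. With $z=\frac{1+\varphi}{1+\varphi\lambda}$, the two altered entries satisfy
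\begin{equation}
\frac{Q_{\lambda}(1,1)}{Q(1,1)}=\lambda z>1,\qquad\frac{Q_{\lambda}(1,3)}{Q(1,3)}=z<1.\label{eq:tilt}
\end{equation}
In particular $d(Q_{\lambda},Q)\leq\log\lambda$.

Given numbers $\lambda_{l}>1$ and positive integers $n_{l},m_{l}$ for $l\geq1$, put
\[
M_{0}=1,\qquad N_{l}=M_{l-1}+n_{l},\qquad M_{l}=N_{l}+m_{l},\qquad I_{l}=[M_{l-1},N_{l}).
\]
Let $\mu$ be the half stationary Markov measure with $P_{j}=Q_{\lambda_{l}}$ for $j\in I_{l}$, and $P_{j}=Q$ for $j$ outside the blocks $I_{l}$. We assume that for all $l\geq2$,
\begin{equation}
\lambda_{l}^{2m_{l-1}}<e^{2^{-l}}\qquad\text{and}\qquad m_{l}\geq N_{l}+\lambda_{1}^{2N_{l}}.\label{eq:param}
\end{equation}
It follows that $m_{l}$ increases, $\sum_{l}\log\lambda_{l}<\infty$ and $P_{j}\to Q$. The parameters are chosen in the order $\lambda_{l},n_{l},m_{l}$, so \eqref{eq:param} leaves $n_{l}$ free. Any choice with $n_{l}\geq(\lambda_{l}-1)^{-2}$ satisfies \eqref{eq:div}.

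\subsection{Statement of the theorem, conservativity and ergodicity}

\begin{thm}\label{thm:main}
For every measure $\mu$ of Subsection \ref{sub:construction}, the shift $(\Sigma_{A},\mu,T)$ is non singular, conservative and ergodic. If \eqref{eq:div} holds, it is of type ${\rm III}_{1}$. Otherwise $\mu\sim\nu$ and it is of type ${\rm II}_{1}$.
\end{thm}

The first assertion is contained in the next two lemmas.

\begin{lem}\label{lem:cons}
The shift is non singular, and both $\tT$ and $T$ are conservative.
\end{lem}

\begin{proof}
There are $2\min(n,n_{k})$ integers $j$ for which exactly one of $j-n$ and $j$ lies in $I_{k}$. The triangle inequality through $Q$ therefore gives $D_{n}\leq2\sum_{k}\min(n,n_{k})\log\lambda_{k}$. By \eqref{eq:param}, for all $n\leq m_{l}$,
\[
D_{n}\leq2\sum_{k\leq l}n_{k}\log\lambda_{k}+\sum_{k>l}2^{-k}.
\]
So Lemma \ref{lem:RN} applies. Since $\lambda_{k}\to1$ and $\sum_{k\leq l}n_{k}\leq N_{l}$, the right hand side is $o(N_{l})$ as $l\to\infty$. Hence
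\[
\sum_{n=1}^{m_{l}}e^{-2D_{n}}\geq\lambda_{1}^{2N_{l}}e^{-o(N_{l})}\xrightarrow[l\to\infty]{}\infty.
\]
The function $g(x,t)=e^{-2|t|}$ is $\tmu$-integrable, and $\sum_{n\geq1}g\circ\tT^{n}\geq g\sum_{n\geq1}e^{-2D_{n}}=\infty$. If $W$ is wandering for $\tT$, then
\[
\int_{W}\sum_{n\geq1}g\circ\tT^{n}\,d\tmu=\sum_{n\geq1}\int_{\tT^{n}W}g\,d\tmu\leq\int g\,d\tmu<\infty,
\]
so $W$ is null. Finally, if $W$ is wandering for $T$, then $W\times\RR$ is wandering for $\tT$.
\end{proof}

The next lemma is the standard argument for the theorem that conservative $K$-automorphisms are ergodic \cite{Par}.

\begin{lem}\label{lem:future}
Every bounded $\tT$-invariant function $F$ agrees almost everywhere with an $\cF_{0}\otimes\BB_{\RR}$-measurable function. Moreover, $T$ is ergodic.
\end{lem}

\begin{proof}
For $n\geq0$ let $\cG_{n}=\cF_{-n}\otimes\BB_{\RR}$ and $F_{n}=E_{\tmu}(F\mid\cG_{n})$. Explicitly, $F_{n}(\cdot,t)=E_{\mu}(F(\cdot,t)\mid\cF_{-n})$. Because $c_{n}$ is $\cF_{0}$-measurable, $\tT^{-n}\cG_{n}=\cG_{0}$. As $\tT$ preserves both $\tmu$ and $F$, it follows that $F_{n}\circ\tT^{n}=F_{0}$. By martingale convergence,
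\[
|F_{0}-F|\circ\tT^{-n}=|F_{n}-F|\xrightarrow[n\to\infty]{}0\quad\text{a.e.}
\]
But by Lemma \ref{lem:cons}, almost every point of $\{|F_{0}-F|>\epsilon\}$ returns to this set infinitely often under $\tT^{-1}$. So the set is null for every $\epsilon>0$, and $F=F_{0}$ almost everywhere.

In particular, up to null sets, a bounded $T$-invariant function $G$ is $\cF_{0}$-measurable. Then $G=G\circ T^{j}$ is $\cF_{j}$-measurable for every $j$, and Lemma \ref{lem:mix} with $H_{j}=G$ shows that $G$ has zero variance.
\end{proof}

\subsection{Proof of the type ${\rm III}_{1}$ property}\label{sub:type}

Assume \eqref{eq:div}. We show that $\tT$ is ergodic.

\begin{proof}
Let $F$ be a bounded $\tT$-invariant function. By Lemma \ref{lem:future} we take it to depend only on $t$ and $(x_{k})_{k\geq0}$. Convolution in $t$ with a smooth compactly supported function preserves these properties, and $F$ is an almost everywhere limit of such convolutions. We may thus assume that $F$ is smooth in $t$, with $\partial_{t}F$ and $\partial_{t}^{2}F$ bounded. By Fubini's theorem and continuity, almost every $x$ satisfies
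\begin{equation}
F(x,t)=F\left(T^{n}x,\ t+c_{n}(x)\right)\quad\text{for all }t\in\RR,\ n\geq0.\label{eq:inv}
\end{equation}
Since $T$ is ergodic, it is enough to prove that $\partial_{t}F=0$ almost everywhere.

\smallskip
\emph{Step 1: two words.} Let $u=1111$ and $v=1321$, and for $j\geq0$ put
\[
\delta_{j}:=\log\frac{P_{j}[u]}{Q[u]}-\log\frac{P_{j}[v]}{Q[v]}.
\]
Then $\delta_{j}\to0$. The word $u$ leaves the state $1$ only along $1\to1$, and $v$ leaves it only along $1\to3$. So \eqref{eq:tilt} gives $\delta_{j}\geq\log\lambda_{l}$ whenever $[j,j+3)\subset I_{l}$. This happens for at least $n_{l}/3-2$ multiples $j$ of $3$. As $\sum_{l}(\log\lambda_{l})^{2}<\infty$, condition \eqref{eq:div} yields
\begin{equation}
\sum_{j\in3\NN}\delta_{j}^{2}=\infty.\label{eq:delta}
\end{equation}

\emph{Step 2: exchanging the words translates $F$.} Let $\tau_{j}:[u]_{j}\to[v]_{j}$ overwrite $u$ by $v$ at position $j$. Both words begin and end with $1$, so $\tau_{j}$ is a bijection which multiplies $\mu$ by the constant $P_{j}[v]/P_{j}[u]$. Let $x\in[u]_{j}$ and $n=j+3$. The points $T^{n}x$ and $T^{n}\tau_{j}x$ have the same coordinates from $0$ on. In \eqref{eq:RN}, the map $\tau_{j}$ affects only the terms with $j\leq k<n$, and for these $P_{k-n}=Q$. Hence $c_{n}(\tau_{j}x)=c_{n}(x)+\delta_{j}$. Applying \eqref{eq:inv} at $\tau_{j}x$ and at $x$, we get for almost every $x\in[u]_{j}$ and all $t$,
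\begin{equation}
F(\tau_{j}x,t)=F\left(T^{n}x,\ t+\delta_{j}+c_{n}(x)\right)=F(x,t+\delta_{j}).\label{eq:swap}
\end{equation}

\emph{Step 3: Bessel's inequality.} The functions
\[
H_{j}:=\frac{\one_{[u]_{j}}}{P_{j}[u]},\qquad e_{j}:=\frac{\one_{[v]_{j}}}{P_{j}[v]}-\frac{\one_{[u]_{j}}}{P_{j}[u]}
\]
are uniformly bounded and depend only on $x_{j},\dots,x_{j+3}$. Given $(x_{k})_{k\leq j}$, both fractions in $e_{j}$ have conditional expectation $\one_{\{x_{j}=1\}}$. Therefore $\int H_{j}\,d\mu=\pi_{j}(1)$, and $\{e_{j}\}_{j\in3\NN}$ is an orthogonal sequence in $L^{2}(\mu)$.

Fix $t\in\RR$ and a cylinder $C$. For large $j$, the map $\tau_{j}$ does not touch the coordinates that define $C$. Using in turn \eqref{eq:swap}, Taylor's formula and Lemma \ref{lem:mix},
\begin{align*}
\int_{C}F(x,t)\,e_{j}(x)\,d\mu&=\int_{C}\bigl(F(x,t+\delta_{j})-F(x,t)\bigr)H_{j}(x)\,d\mu\\
&=\delta_{j}\int_{C}\partial_{t}F(x,t)\,H_{j}(x)\,d\mu+O(\delta_{j}^{2})\\
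&=\delta_{j}\left(\pi(1)\int_{C}\partial_{t}F(x,t)\,d\mu+o(1)\right).
\end{align*}
By Bessel's inequality, the left hand side is square summable over $j\in3\NN$. In view of \eqref{eq:delta}, this forces $\int_{C}\partial_{t}F(x,t)\,d\mu=0$. Since $C$ and $t$ were arbitrary, $\partial_{t}F=0$ almost everywhere.
\end{proof}

\subsection{Necessity of the divergence condition}

To finish the proof of Theorem \ref{thm:main}, suppose that \eqref{eq:div} fails. We show that $\mu\sim\nu$ by the usual likelihood ratio argument, which goes back to Kakutani \cite{Kak}.

\begin{proof}
Let $Z_{r}=\prod_{j=0}^{r-1}P_{j}(x_{j},x_{j+1})/Q(x_{j},x_{j+1})$ be the density of $\mu$ with respect to $\nu$ on the coordinates $(-\infty,r]$. For $j\in I_{l}$ and $s\in S$, the bound $d(P_{j},Q)\leq\log\lambda_{l}$ gives
\[
\sum_{s'}\frac{P_{j}(s,s')^{2}}{Q(s,s')}=1+\sum_{s'}Q(s,s')\left(\frac{P_{j}(s,s')}{Q(s,s')}-1\right)^{2}\leq1+(\lambda_{l}-1)^{2},
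\]
where $s'$ runs over the states with $A(s,s')=1$. For $j$ outside the blocks the sum on the left is $1$. By successive conditioning, $\int Z_{r}^{2}\,d\nu\leq\exp\sum_{l}n_{l}(\lambda_{l}-1)^{2}<\infty$. The martingale $Z_{r}$ thus converges in $L^{2}(\nu)$, and $\mu\ll\nu$. Exchanging the roles of $P_{j}$ and $Q$ gives $\nu\ll\mu$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{rem}[The length of the blocks]\label{rem:length}
Put $f(\lambda)=\lambda(1+\varphi)/(1+\varphi\lambda)$. The construction in \cite{Kos3} starts from $n_{1}=2$, $m_{1}=3$ and, besides \eqref{eq:param}, asks for the following at each stage $l\geq2$.
\begin{enumerate}
\item The number $f(\lambda_{l-1})$ is a positive integer power of $f(\lambda_{l})$, and the stationary vector of $Q_{\lambda_{l}}$ is within $2^{-l}$ of $\pi$.
\item $n_{l}\geq20p_{l}$, where $f(\lambda_{l})^{p_{l}}=f(\lambda_{1})$.
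\item Along the $l$-th block, the frequency of the symbol $1$ is within $2^{-l}$ of $1/\sqrt{5}$, and the frequency of the word $23$ exceeds $1/15$, each with probability greater than $1-1/l$.
\item $m_{l}$ exceeds a further bound determined by the earlier choices.
\end{enumerate}
Conditions (2) and (3) are met by taking $n_{l}$ large, and $m_{l}$ is chosen afterwards. One can therefore add the demand $n_{l}\geq(\lambda_{l}-1)^{-2}$, and Theorem \ref{thm:main} then gives the conclusion of \cite[Theorem 6]{Kos3}.

Some such demand is needed. At stage $l$, define $\lambda_{l}$ by $f(\lambda_{l})=f(\lambda_{l-1})^{1/k}$ for a large integer $k$, and take $n_{l}=20p_{l}$. As $k\to\infty$ we have $\lambda_{l}\to1$ and $n_{l}\to\infty$. The entries of $Q_{\lambda}^{3}$ are bounded away from $0$ for $1<\lambda\leq\lambda_{1}$, so these chains mix at a uniform exponential rate. By Chebyshev's inequality, the two frequencies in (3) converge in probability to $\pi(1)=1/\sqrt{5}$ and $\pi(2)Q(2,3)=1/(\varphi^{3}\sqrt{5})>1/15$. Thus a large $k$, followed by a large $m_{l}$, satisfies \eqref{eq:param} and (1)--(4). However, since $f(1)=1$ and $f'(1)>0$, the sequence
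\[
n_{l}(\lambda_{l}-1)=20\log f(\lambda_{1})\cdot\frac{\lambda_{l}-1}{\log f(\lambda_{l})}
\]
is bounded, while $\sum_{l}(\lambda_{l}-1)<\infty$. So \eqref{eq:div} fails and this shift is of type ${\rm II}_{1}$.

The proof of \cite[Theorem 9]{Kos3} misses this case because it treats as injective the map that moves a point to the first occurrence of its marker word. Different points of one orbit can be moved to the same occurrence.
\end{rem}

\begin{rem}[A general mixing TMS]
The extension indicated in \cite[Remark 13]{Kos3} has the same proof. Let $\Sigma_{A}$ be any mixing TMS with $|S|\geq2$, and $Q$ any stochastic matrix with the same zero entries as $A$. Some state, call it $1$, has two successors $b\neq b'$. Define $Q_{\lambda}$ by multiplying $Q(1,b)$ by $\lambda z$ and $Q(1,b')$ by $z$, with $z$ chosen to preserve their sum. Then $z<1<\lambda z$, as in \eqref{eq:tilt}.

Take two loops at $1$ that do not visit $1$ in between, one starting with $1\to b$ and the other with $1\to b'$. Repeating them gives words $u$ and $v$ with a common number $L$ of transitions. Both begin and end with $1$, the first leaves $1$ only along $1\to b$, and the second only along $1\to b'$. Section \ref{sec:main} used nothing else about $A$, $Q_{\lambda}$, $u$ and $v$. So Theorem \ref{thm:main} holds on $\Sigma_{A}$, with the length $3$ replaced by $L$ in Subsection \ref{sub:type}.
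\end{rem}

Kosloff closes \cite{Kos3} by asking whether a mixing TMS carries Markov shifts of type ${\rm II}_{\infty}$ or ${\rm III}_{\lambda}$ with $\lambda<1$. By the last remark, this construction never produces them, whatever the TMS and the lengths $n_{l}$. Much broader negative results are proved in \cite{AR}.

\end{document}
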